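\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Lo}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\h}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of L\"owner's Theorem\\ in Several Commuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Agler, McCarthy and
Young that characterizes locally matrix monotone and locally operator
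monotone functions of $d$ commuting variables. We obtain the analytic
continuation as a limit of rational interpolants, written down explicitly
from the L\"owner matrices. A single Cauchy--Schwarz inequality controls both
the limit and its boundary behavior.
\end{abstract}

\section{Introduction}

L\"owner discovered in 1934 that a real function which preserves the order of
self-adjoint matrices of every size must continue analytically to the upper
half-plane $\Pi$, and map it into $\overline\Pi$ \cite{lo34}. His argument
has two stages. Monotonicity on $n$-by-$n$ matrices is equivalent to
positivity of the $n$-by-$n$ matrices of divided differences, and positivity
of all these matrices forces the continuation to exist. Simon's book
\cite{sim19} collects many proofs.

J.~Agler, J.~E.~McCarthy and N.~J.~Young extended both stages to functions of
$d$ commuting self-adjoint operators \cite{amy12,amy14}. The purpose of this
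paper is to prove their theorem by elementary means, for every $d$ and every
open subset of $\R^d$.

\subsection{Dimension $d\ge 1$: the local theorem}

Throughout, $E$ is a non-empty open subset of $\R^d$, not necessarily
connected, and $f:E\to\R$ is $C^1$. A $d$-tuple $\Delta$ of self-adjoint
operators satisfies $\Delta\ge0$ if each component $\Delta^r$ does. The joint
spectrum of a commuting tuple $S$ is written $\sigma(S)$. The definitions
that follow are those of \cite{amy12}.

\begin{definition}
The function $f$ is locally operator monotone on $E$ if the following holds.
For every $C^1$ curve $S(t)$ of commuting $d$-tuples of bounded self-adjoint
operators on $\ell^2$ with $\sigma(S(0))\subset E$ and $S'(0)\ge0$, the
derivative $\frac{d}{dt}f(S(t))|_{t=0}$ exists and is positive semi-definite.

It is locally $M_n$-monotone on $E$ if the same holds for curves of commuting
self-adjoint $n$-by-$n$ matrices for which $\sigma(S(0))$ consists of $n$
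distinct points of $E$.
\end{definition}

\begin{definition}
The function $f$ belongs to $\Lo_n(E)$ if, for any distinct points
$x_1,\dots,x_n$ of $E$, there are positive semi-definite $n$-by-$n$ matrices
$A^1,\dots,A^d$ with
\begin{equation}\label{eq:Ln}
A^r_{ii}=\partial_r f(x_i),\qquad
f(x_j)-f(x_i)=\sum_{r=1}^d (x_j^r-x_i^r)A^r_{ij}
\end{equation}
for all $i,j,r$.
\end{definition}

\begin{definition}
The L\"owner class $\Lo^d$ consists of the analytic functions
$F:\Pi^d\to\overline\Pi$ for which there are positive semi-definite kernels
$A^1,\dots,A^d$ on $\Pi^d$ with
\begin{equation}\label{eq:model}
F(z)-\overline{F(w)}=\sum_{r=1}^d (z^r-\overline{w^r})\,A^r(z,w).
\end{equation}
The function $f$ belongs to $\Lo(E)$ if some $F\in\Lo^d$ extends analytically
to an open set containing $\Pi^d\cup E$, and the extension equals $f$ on $E$.
\end{definition}

The two halves of the result are Theorems 7.24 and 8.1 of \cite{amy12}. We
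prove them in Sections~\ref{sec:mat} and~\ref{sec:op} respectively.

\begin{theorem}[Agler--McCarthy--Young]\label{thm:A}
For each $n\ge1$, the function $f$ is locally $M_n$-monotone on $E$ if and
only if $f\in\Lo_n(E)$.
\end{theorem}

\begin{theorem}[Agler--McCarthy--Young]\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is locally $M_n$-monotone on $E$ for every $n$.
\item[\rm(ii)] $f\in\Lo_n(E)$ for every $n$.
\item[\rm(iii)] $f\in\Lo(E)$.
\item[\rm(iv)] $f$ is locally operator monotone on $E$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs}

The equivalence of (ii) and (iii) is the heart of the matter. In \cite{amy12}
it is proved by transferring the problem to the polydisk and applying the
boundary interpolation theorem of J.~A.~Ball and V.~Bolotnikov \cite{bb02}.
The interpolant is then analyzed by means of the Julia--Carath\'eodory theory
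of $B$-points and $C$-points \cite{amyC}, Herglotz representations on slices,
and a distributional edge-of-the-wedge theorem. The corrected proof of
Theorem~\ref{thm:A} combines a separation argument with Duffin's duality
theorem. The subject is treated again in the monograph \cite{amy20}; our
comparisons are with \cite{amy12,amy14}.

J.~E.~Pascoe used the theorem, together with mollification, to remove the
$C^1$ hypothesis from an integrated form of it \cite{pas19}. Pascoe and
R.~Tully-Doyle \cite{pt19} gave a different proof of the continuation, based
on the one variable theorem and a wedge-of-the-edge theorem. It recovers the
matrix monotone characterization when $d=2$. For $d\ge3$ it does not produce
the kernels in \eqref{eq:model}, which are then a genuine restriction.

\subsection{The present proof}

There are three main simplifications.

First, the data in \eqref{eq:Ln} are interpolated by the formula
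\[
z\ \mapsto\ \Big\la \Big(B-\sum_r z^r(A^r+\tfrac1n I)\Big)^{-1}b,\,b\Big\ra,
\]
with an explicit self-adjoint matrix $B$ and vector $b$
(Lemma~\ref{lem:pencil}). This replaces the Ball--Bolotnikov theorem.

Second, Lemma~\ref{lem:julia} shows that these interpolants form a normal
family, and that their limit satisfies
\[
|F(x+iy)-f(x)|\le y\cdot\nabla f(x),\qquad x\in E,\ y\in(0,\infty)^d.
\]
So $F$ is continuous up to $E$. No non-tangential analysis is needed, and
only the continuous edge-of-the-wedge theorem is used; we include its proof.

Third, the matrices $A^r$ of Theorem~\ref{thm:A} come from one extension of a
positive linear functional.

We assume only textbook facts: the theorems of Hahn--Banach, Tychonoff,
Montel, Morera and Weierstrass, Schur's product theorem, and the spectral
theorem. We do not assume L\"owner's theorem in one variable. The Nevanlinna
representation and the global results of \cite{amy12} are separate from
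Theorems~\ref{thm:A} and~\ref{thm:B}, and are not reproved here.

Several ingredients are borrowed. Rational interpolation goes back to
L\"owner. For $d=1$ the formula above is a self-adjoint form of the Loewner
pencil of Mayo and Antoulas \cite{ma07}; for pencils with more terms see
\cite{bes02,subg18}. Lemma~\ref{lem:julia} is Julia's inequality, proved from
a model in the manner of \cite{amyC}; related estimates appear in
\cite{pas13}. The proof in Section~\ref{sec:cont} is the averaging argument
of \cite{rud71}, and the extension of positive functionals is due to M.~Riesz
and Krein. From \cite{amy12} we keep the curves
$e^{tY}(S+tD)e^{-tY}$, the Schur product argument, the use of compactness to
pass from finite sets to $E$, and Lemma~\ref{lem:calc} together with
formula~\eqref{eq:diff}.

\section{Some Notation}

Coordinates are indexed by superscripts $r=1,\dots,d$. We write
$\one=(1,\dots,1)$, $\D$ for the open unit disk, $\T$ for the unit circle,
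and $e_1,\dots,e_n$ for the standard basis of $\C^n$. Inner products are
linear in the first variable. A \emph{kernel} on a set $\Omega$ is a function
$A:\Omega\times\Omega\to\C$ such that every finite matrix $[A(z_i,z_j)]$ is
positive semi-definite. In particular,
\begin{equation}\label{eq:cs}
|A(z,w)|^2\le A(z,z)A(w,w).
\end{equation}

\section{Models}

It will be convenient to allow \eqref{eq:model} to hold on sets that contain
real points.

\begin{definition}
Let $\Omega\subset\C^d$ and $F:\Omega\to\C$. A model for $F$ on $\Omega$ is a
$d$-tuple of kernels $A^r$ on $\Omega$ satisfying \eqref{eq:model} for all
$z,w\in\Omega$.
\end{definition}

\begin{lemma}\label{lem:julia}
Let $A$ be a model for $F$ on $\Omega$. Let $x\in\Omega\cap\R^d$ and
$z\in\Omega\cap\Pi^d$, and put $y=\Im z$. Then
\begin{equation}\label{eq:julia}
\sum_r y^rA^r(z,z)=\Im F(z)\le|F(z)-F(x)|
\le\sum_r\frac{|z^r-x^r|^2}{y^r}A^r(x,x).
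\end{equation}
\end{lemma}

\begin{proof}
Taking \eqref{eq:model} at $(z,z)$ gives the equality. Taking it at $(x,x)$
shows that $F(x)$ is real, which gives the first inequality. Let $c$ denote
the last sum in \eqref{eq:julia}. By \eqref{eq:cs} and the Cauchy--Schwarz
inequality,
\[
|F(z)-F(x)|^2=\Big|\sum_r(z^r-x^r)A^r(z,x)\Big|^2
\le c\sum_r y^rA^r(z,z)\le c\,|F(z)-F(x)|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $A_\alpha$ be a net of $d$-tuples of kernels on $\Omega$, with
$\sup_\alpha A^r_\alpha(z,z)<\infty$ for every $z$ and $r$. Then a subnet
converges pointwise to a $d$-tuple of kernels.
\end{lemma}

\begin{proof}
By \eqref{eq:cs} the net lies in a product of closed disks, so Tychonoff's
theorem applies. A pointwise limit of kernels is a kernel.
\end{proof}

\section{Analytically continuing across $E$}\label{sec:cont}

The following is the classical reflection form of the edge-of-the-wedge
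theorem.

\begin{prop}\label{prop:edge}
Let $F$ be continuous on $\Pi^d\cup E$, analytic on $\Pi^d$, and real on $E$.
Then $F$ extends analytically to an open set containing $\Pi^d\cup E$.
\end{prop}

\begin{proof}
Setting $F(z)=\overline{F(\bar z)}$ on $-\Pi^d$ makes $F$ continuous on
$W=\Pi^d\cup E\cup(-\Pi^d)$ and analytic on $\pm\Pi^d$. We shall use twice
the consequence of Morera's theorem that a continuous function on a planar
domain is analytic if it is analytic off the real axis.

Suppose first that $[-1,1]^d\subset E$. For $w\in\D^d$ and $|\lambda|\le1$,
define $\psi(w,\lambda)\in\C^d$ by
\[
\psi^r=\frac{w^r+\lambda}{1+\lambda w^r},\qquad\text{so that}\quad
\Im\psi^r=\frac{(1-|\lambda|^2)\Im w^r+(1-|w^r|^2)\Im\lambda}
{|1+\lambda w^r|^2}.
\]
If $|\lambda|=1$, or if $w$ is real, then every $\Im\psi^r$ has the sign of
$\Im\lambda$; and if in addition $\lambda$ is real, then $\psi\in[-1,1]^d$.
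In either case, therefore, $\psi(w,\lambda)\in W$. Define
\[
G(w)=\frac1{2\pi}\int_0^{2\pi}F\big(\psi(w,e^{i\theta})\big)\,d\theta,
\qquad w\in\D^d.
\]
The integrand is continuous on $\D^d\times\T$, and analytic in $w$ when
$e^{i\theta}\neq\pm1$, so $G$ is analytic. For real $w$, the function
$\lambda\mapsto F(\psi(w,\lambda))$ is continuous on $\overline\D$ and, by
Morera, analytic on $\D$. The mean value property gives $G(w)=F(w)$.

Now let $x+iy\in\D^d\cap\Pi^d$. The function $\zeta\mapsto(F-G)(x+\zeta y)$
is defined on the convex domain $\{\zeta:x+\zeta y\in\D^d\}$, which contains
$0$ and $i$. It is analytic by Morera, and it vanishes for real $\zeta$, so
it vanishes at $i$. Thus $G=F$ on $\D^d\cap(\Pi^d\cup E)$.

By translating and dilating, we obtain such a local extension on a polydisk
centered at each point of $E$. If two of these polydisks meet, their
intersection is convex and contains the real part of each of its points. The
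two extensions agree on this non-empty open subset of $\R^d$, and hence on
the whole intersection. So the local extensions fit together.
\end{proof}

\section{The L\"owner classes}

We prove the equivalence of (ii) and (iii) in Theorem~\ref{thm:B} through a
condition that contains both.

\begin{prop}\label{prop:classes}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $f\in\Lo_n(E)$ for every $n$.
\item[\rm(b)] $f$ extends to a function $F$ on $\Pi^d\cup E$ that is analytic
on $\Pi^d$ and has a model on $\Pi^d\cup E$ satisfying
\begin{equation}\label{eq:diag}
A^r(x,x)=\partial_rf(x),\qquad x\in E,\ 1\le r\le d.
\end{equation}
\item[\rm(c)] $f\in\Lo(E)$.
\end{enumerate}
\end{prop}

We begin with the finite interpolation problem.

\begin{lemma}\label{lem:pencil}
Let $f\in\Lo_n(E)$, and let $\Lambda=\{x_1,\dots,x_n\}$ consist of $n$ points
of $E$. There is a function $F_\Lambda$ on $\Pi^d\cup\Lambda$, analytic on
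$\Pi^d$ and equal to $f$ on $\Lambda$, which has a model $A_\Lambda$ on
$\Pi^d\cup\Lambda$ with $A^r_\Lambda(x_j,x_j)=\partial_rf(x_j)+1/n$.
\end{lemma}

\begin{proof}
Take $A^r$ as in \eqref{eq:Ln}, and let $Q^r=A^r+\frac1nI$. These matrices
are positive definite, and they still satisfy the second equation in
\eqref{eq:Ln}. Define a vector $b$ and matrices $B$ and $L(z)$ by
\[
b_i=f(x_i),\qquad B_{ij}=f(x_i)+\sum_r x_j^rQ^r_{ij},\qquad
L(z)=B-\sum_r z^rQ^r.
\]
The second equation in \eqref{eq:Ln} says precisely that $B=B^*$, and the
definition of $B$ says that $L(x_j)e_j=b$. For $z\in\Pi^d$ the imaginary part
of $L(z)$ is negative definite, so $L(z)$ is invertible. Put
\[
u_z=L(z)^{-1}b\quad(z\in\Pi^d),\qquad u_{x_j}=e_j,\qquad
F_\Lambda(z)=\la u_z,b\ra.
\]
Then $F_\Lambda$ is analytic on $\Pi^d$, and $F_\Lambda(x_j)=f(x_j)$. Since
$L(z)u_z=b$ throughout $\Pi^d\cup\Lambda$,
\[
F_\Lambda(z)-\overline{F_\Lambda(w)}
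=\la u_z,L(w)u_w\ra-\la L(z)u_z,u_w\ra
=\sum_r(z^r-\overline{w^r})\la Q^ru_z,u_w\ra.
\]
So $A^r_\Lambda(z,w)=\la Q^ru_z,u_w\ra$ is the required model.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
(a)$\Rightarrow$(b). Fix $x_0\in E$, and let $\Lambda$ run over the finite
subsets of $E$ that contain $x_0$, directed by inclusion. Take $F_\Lambda$
and $A_\Lambda$ from Lemma~\ref{lem:pencil}, and extend the kernels by zero
to $\Pi^d\cup E$. For $x\in E$ we have
$A^r_\Lambda(x,x)\le\partial_rf(x)+1$. For $z\in\Pi^d$ and $y=\Im z$,
Lemma~\ref{lem:julia} gives
\[
\sum_r y^rA^r_\Lambda(z,z)\le|F_\Lambda(z)-f(x_0)|
\le\sum_r\frac{|z^r-x_0^r|^2}{y^r}\big(\partial_rf(x_0)+1\big).
\]
By Lemma~\ref{lem:compact} and Montel's theorem, there is a subnet along
which the kernels converge pointwise and $F_\Lambda$ converges on $\Pi^d$ to
an analytic function $F$. Put $F=f$ on $E$. Each point of $E$ eventually lies
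in $\Lambda$, and $|\Lambda|\to\infty$, so the limiting kernels satisfy
\eqref{eq:model} on $\Pi^d\cup E$, and also \eqref{eq:diag}.

\medskip
(b)$\Rightarrow$(a). Take $A^r_{ij}=A^r(x_i,x_j)$.

\medskip
(b)$\Rightarrow$(c). The model gives $\Im F\ge0$ on $\Pi^d$, so $F\in\Lo^d$.
Lemma~\ref{lem:julia} with $z=x+iy$ gives
\[
|F(x+iy)-f(x)|\le y\cdot\nabla f(x),\qquad x\in E,\ y\in(0,\infty)^d.
\]
Since $f$ is $C^1$, it follows that $F$ is continuous on $\Pi^d\cup E$. Now
apply Proposition~\ref{prop:edge}.

\medskip
(c)$\Rightarrow$(b). Let $F$ be the extension of $f$, and let $\tilde A$ be a
model for $F$ on $\Pi^d$. As $F$ is analytic near $E$ and equals $f$ there,
\begin{equation}\label{eq:normal}
\lim_{\eps\searrow0}\frac{\Im F(x+i\eps y)}{\eps}=y\cdot\nabla f(x),
\qquad x\in E,\ y\in(0,\infty)^d.
\end{equation}
For $0<\eps\le1$, put $z_\eps=z$ if $z\in\Pi^d$, and $z_\eps=z+i\eps\one$ if
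$z\in E$. Then $\tilde A^r(z_\eps,w_\eps)$ is a kernel on $\Pi^d\cup E$. For
$x\in E$,
\[
\sum_r\tilde A^r(x_\eps,x_\eps)=\frac{\Im F(x+i\eps\one)}{\eps}
\ \longrightarrow\ \sum_r\partial_rf(x),
\]
so Lemma~\ref{lem:compact} applies as $\eps\searrow0$. The limit $A$ is a
model for $F$ on $\Pi^d\cup E$, and
\begin{equation}\label{eq:trace}
\sum_rA^r(x,x)=\sum_r\partial_rf(x).
\end{equation}
By Lemma~\ref{lem:julia}, $\Im F(x+i\eps y)\le\eps\sum_ry^rA^r(x,x)$. Hence
\eqref{eq:normal} gives $y\cdot\nabla f(x)\le\sum_ry^rA^r(x,x)$ for every
$y\in(0,\infty)^d$, and so $\partial_rf(x)\le A^r(x,x)$ for each $r$. By
\eqref{eq:trace}, all these inequalities are equalities.
\end{proof}

\section{Locally matrix monotone functions}\label{sec:mat}

Fix distinct points $x_1,\dots,x_n$ of $E$, and let
$S^r=\operatorname{diag}(x_1^r,\dots,x_n^r)$. Up to unitary equivalence,
every curve in the definition of local $M_n$-monotonicity passes through such
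a tuple at $t=0$.

Let $\V$ be the real vector space of $d$-tuples of the form
$\Delta^r=[Y,S^r]+D^r$, where $Y^*=-Y$ and each $D^r$ is real and diagonal.
For such a tuple, put $\Phi(\Delta)=[Y,f(S)]+\sum_rD^r\,(\partial_rf)(S)$.
In terms of entries,
\begin{equation}\label{eq:entries}
\begin{aligned}
\Delta^r_{ij}&=(x_j^r-x_i^r)Y_{ij}+D^r_{ij},\\
\Phi(\Delta)_{ij}&=\big(f(x_j)-f(x_i)\big)Y_{ij}
+\sum_r\partial_rf(x_i)D^r_{ij}.
\end{aligned}
\end{equation}
Since the $x_i$ are distinct, $\Delta$ determines the $D^r$ and the
off-diagonal entries of $Y$. So $\Phi$ is a well-defined linear map from $\V$
to the self-adjoint matrices.

\begin{lemma}\label{lem:tangent}
The derivatives $S'(0)$ of the $C^1$ curves of commuting self-adjoint tuples
with $S(0)=S$ are exactly the elements of $\V$. For each such curve,
$\frac{d}{dt}f(S(t))|_{t=0}$ exists and equals $\Phi(S'(0))$.
\end{lemma}

\begin{proof}
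Every element of $\V$ arises, from a curve $e^{tY}(S^r+tD^r)e^{-tY}$.

Conversely, given $S(t)$, choose $c\in\R^d$ so that the numbers $c\cdot x_j$
are distinct. For small $t$, the matrix $H(t)=\sum_rc^rS^r(t)$ has simple
eigenvalues. Its spectral projections $R_j(t)$ are $C^1$ in $t$, being
integrals of the resolvent over fixed circles about the points $c\cdot x_j$.
They have rank one and commute with every $S^r(t)$. The vectors
$R_j(t)e_j/\|R_j(t)e_j\|$ are therefore the columns of a $C^1$ unitary matrix
$U(t)$ with $U(0)=I$, and each $X^r(t)=U(t)^*S^r(t)U(t)$ is diagonal and
$C^1$. Now differentiate
\[
S^r(t)=U(t)X^r(t)U(t)^*,\qquad f(S(t))=U(t)f(X(t))U(t)^*
\]
at $0$, and take $Y=U'(0)$ and $D^r=(X^r)'(0)$.
\end{proof}

Thus $f$ is locally $M_n$-monotone if and only if, for every choice of the
points $x_i$, we have $\Phi(\Delta)\ge0$ for all $\Delta\ge0$ in $\V$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
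($\Leftarrow$) By \eqref{eq:Ln} and \eqref{eq:entries},
$\Phi(\Delta)_{ij}=\sum_rA^r_{ij}\Delta^r_{ij}$. If $\Delta\ge0$, then
$\Phi(\Delta)\ge0$ by Schur's product theorem.

\medskip
($\Rightarrow$) The real linear functional
$\ell(\Delta)=\sum_{i,j}\Phi(\Delta)_{ij}$ on $\V$ is non-negative when
$\Delta\ge0$, and $\V$ contains $\mathbf I=(I,\dots,I)$. For any self-adjoint
tuple $\Delta$, let $m(\Delta)$ be the largest eigenvalue occurring in
$\Delta^1,\dots,\Delta^d$. Then $m$ is sublinear and
$m(\Delta)\mathbf I-\Delta\ge0$, so $\ell\le\ell(\mathbf I)\,m$ on $\V$.

By the Hahn--Banach theorem, $\ell$ extends to all self-adjoint tuples with
this inequality preserved. The extension is non-positive when $\Delta\le0$,
so it is a positive functional. Hence there are positive semi-definite
matrices $A^r$ such that
\[
\sum_{i,j}\Phi(\Delta)_{ij}=\sum_r\sum_{i,j}A^r_{ij}\Delta^r_{ij},
\qquad\Delta\in\V.
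\]
Substitute \eqref{eq:entries}. Taking $Y=0$ gives
$A^r_{ii}=\partial_rf(x_i)$. Taking every $D^r=0$ gives
\[
\sum_{i,j}Y_{ij}\Big(f(x_j)-f(x_i)-\sum_r(x_j^r-x_i^r)A^r_{ij}\Big)=0
\]
for all skew-adjoint $Y$. These matrices span $M_n$ over $\C$, so every
bracket vanishes. This is \eqref{eq:Ln}.
\end{proof}

\section{Locally operator monotone functions}\label{sec:op}

It remains to pass from matrices to operators. Suppose that $f$ satisfies
condition (b) of Proposition~\ref{prop:classes}. Write the kernels on $E$ as
Gram matrices, $A^r(x,y)=\la v^r_x,v^r_y\ra$, of vectors in Hilbert spaces
$\M^r$. Let $v_x=v_x^1\oplus\dots\oplus v_x^d$ in
$\M=\M^1\oplus\dots\oplus\M^d$, and let $P^r$ be the projection onto $\M^r$.
For $x,y\in E$ we then have
\begin{equation}\label{eq:v}
f(x)-f(y)=\sum_r(x^r-y^r)\la v^r_x,v^r_y\ra,\qquad
\|v^r_x\|^2=\partial_rf(x).
\end{equation}

\begin{lemma}\label{lem:cts}
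The map $v:E\to\M$ is norm continuous.
\end{lemma}

\begin{proof}
For $p,q\in E$, \eqref{eq:v} gives
\[
\sum_r(q^r-p^r)\|v^r_q-v^r_p\|^2
=(q-p)\cdot\big(\nabla f(q)+\nabla f(p)\big)-2\big(f(q)-f(p)\big).
\]
Fix $x\in E$ and let $x'\to x$. Put $\delta=\max_r|x'^r-x^r|$ and
$q=x+2\delta\one$, and take $p=x$ or $p=x'$. Every coordinate of $q-p$ lies
in $[\delta,3\delta]$. So the left side is at least $\delta\|v_q-v_p\|^2$,
while the right side is $o(\delta)$ by the mean value theorem and the
continuity of $\nabla f$. Hence
$\|v_{x'}-v_x\|\le\|v_{x'}-v_q\|+\|v_q-v_x\|\to0$.
\end{proof}

For a compact set $K\subset E$, let $\mathcal C_K$ be the set of commuting
self-adjoint $d$-tuples on $\h=\ell^2$ with joint spectrum in $K$.

\begin{lemma}\label{lem:calc}
For each continuous $u:K\to\M$ there is a norm continuous map $T\mapsto u(T)$
from $\mathcal C_K$ to $B(\h,\h\otimes\M)$ such that
$u(T)\eta=\eta\otimes u(x)$ whenever $\eta$ is a joint eigenvector of $T$
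with eigenvalue $x$.
\end{lemma}

\begin{proof}
Suppose first that $u=\sum_kp_km_k$ is a finite sum, with scalar polynomials
$p_k$ and orthonormal vectors $m_k$. Put
$u(T)\eta=\sum_kp_k(T)\eta\otimes m_k$. This has the stated properties and is
linear in $u$. By the spectral theorem,
\[
\|u(T)\|^2=\Big\|\sum_k|p_k|^2(T)\Big\|\le\sup_K\|u\|^2.
\]
Any continuous $u$ has compact range, so it is a uniform limit of functions
with values in finite dimensional subspaces, and hence of polynomials. The
corresponding maps converge uniformly on $\mathcal C_K$, and their limit has
the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives (i)$\Leftrightarrow$(ii), and
Proposition~\ref{prop:classes} gives (ii)$\Leftrightarrow$(iii). For
(iv)$\Rightarrow$(i), tensor a curve of matrices with the identity on
$\ell^2$.

To prove (ii)$\Rightarrow$(iv), take $v$ as in \eqref{eq:v}. We claim that
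for compact $K\subset E$ and $S,T\in\mathcal C_K$,
\begin{equation}\label{eq:diff}
f(T)-f(S)=v(S)^*\Big(\sum_r(T^r-S^r)\otimes P^r\Big)v(T).
\end{equation}
Let $\eta$ be a joint eigenvector of $T$ with eigenvalue $x$, and $\xi$ one
of $S$ with eigenvalue $y$. Applying the two sides to $\eta$ and pairing with
$\xi$ gives
\[
\big(f(x)-f(y)\big)\la\eta,\xi\ra\qquad\text{and}\qquad
\sum_r(x^r-y^r)\la v^r_x,v^r_y\ra\la\eta,\xi\ra,
\]
which agree by \eqref{eq:v}. So \eqref{eq:diff} holds when $S$ and $T$ have
finite spectrum. Such tuples are norm dense in $\mathcal C_K$ by the spectral
theorem. Both sides of \eqref{eq:diff} are continuous in $(S,T)$, the left by
the Weierstrass theorem and the right by Lemmas~\ref{lem:cts}
and~\ref{lem:calc}. This proves the claim.

Now let $S(t)$ be a $C^1$ curve of commuting self-adjoint tuples with
$S(0)=S$, $\sigma(S)\subset E$ and $S'(0)=\Delta\ge0$. Choose $\delta>0$ so
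that the closed $\delta$-neighborhood $K$ of $\sigma(S)$ lies in $E$. For
$\mu\in\R^d\setminus K$, the column operator $(S^r-\mu^r)_r$ is bounded below
by $\delta$. So, for all small $t$ and all such $\mu$, the column
$(S^r(t)-\mu^r)_r$ is bounded below by $\delta/2$. Therefore
$S(t)\in\mathcal C_K$. By \eqref{eq:diff} and the continuity of
$T\mapsto v(T)$,
\[
\lim_{t\to0}\frac{f(S(t))-f(S)}{t}
=v(S)^*\Big(\sum_r\Delta^r\otimes P^r\Big)v(S)\ \ge\ 0,
\]
where the limit exists in norm.
\end{proof}

We end with a question. The interpolants of Lemma~\ref{lem:pencil} may have
poles in $E$. If $E$ is a box, can they be chosen so that $\det L(x)\ne0$
throughout $E$? This bears on the problem, raised in \cite{amy12} and studied
in \cite{bpt20}, of whether local monotonicity implies global monotonicity.

\end{document}
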